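\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\hgt}{{\operatorname{ht}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Geck's theorem]{A short proof of Geck's theorem on
the construction of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\Phi$ be an irreducible root system. Geck proved that
certain explicit matrices, introduced by Lusztig, generate a simple Lie
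algebra $\fg$ with root system $\Phi$. We give a short proof which uses no
structure theory of Lie algebras. The commutation relations follow from the
parallelogram law, and the rest follows by identifying the defining
representation of $\fg$ directly with the adjoint representation.
\end{abstract}

\maketitle

\section{Introduction} \label{sec0}

Every irreducible reduced root system $\Phi$ comes from a simple complex Lie
algebra. There are classical proofs of this by Tits \cite{Ti} and Serre
\cite{S} and, in the simply laced case, by Frenkel--Kac \cite{FK}. A very
explicit construction is due to Geck \cite{G1}. He starts from Lusztig's
formulae \cite{L1}, \cite{L2}, \cite{L3} for the adjoint representation,
reads them as the definition of operators $e_i,f_i$ on a vector space $M$,
and shows that these generate a simple Lie algebra $\fg$ with root system
$\Phi$; see \cite[Theorem~4.6]{G1}. His lecture notes \cite{G2} develop this
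point of view systematically, and the resulting structure constants are
studied in \cite{GL}, \cite{G3}.

The proof in \cite{G1} has two substantial parts. The first is the relation
$[e_i,f_j]=0$ for $i\neq j$, which needs an inspection of the systems of
rank~$2$ and a case analysis of four root strings
\cite[Lemmas~2.5, 2.6]{G1}; compare Jantzen \cite[5A.5]{J}. The second is the
identification of $\fg$. Here one shows that $M$ is irreducible (checking a
determinant by means of the classification), deduces that $\fg$ is
semisimple, establishes a triangular decomposition, and then applies the
structure theory of semisimple Lie algebras. Highest weight theory finally
shows that $M\cong\fg$.

In this note we shorten both parts. In Section~\ref{sec1} we read off
Lusztig's coefficients from root lengths, and compare these lengths by the
parallelogram law. This gives the relations in Section~\ref{sec2}. In
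Section~\ref{sec3} we prove $M\cong\fg$ \emph{first}, using one lemma on
zero weight spaces. The root space decomposition of $\fg$ is then just the
given decomposition of $M$, and the same lemma shows that $\fg$ is simple.
The only results quoted are the textbook facts on root systems listed in
\ref{facts}; about Lie algebras we need only the definitions. The short
Section~\ref{sec4}, which is not needed for the main theorem, recovers
Geck's Chevalley bases.

Several ingredients are borrowed. Lemma~\ref{step} is a special case of an
identity of Chevalley (see \cite{Ch}, \cite[\S 25.1]{H}), and
Lemma~\ref{zero} is well known for semisimple Lie algebras. Constructing an
isomorphism as a graph inside a direct sum is the device used for the
isomorphism theorem in \cite[\S 14.2]{H}, and the induction in the proof of
Proposition~\ref{adj} is the usual one behind triangular decompositions.
The signs in that proposition are due to Lusztig; see
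\cite[Lemma~5.1]{G1} and Rietsch \cite[4.1]{R}. Our contribution is the
proof of Lemma~\ref{para} and the use of these tools to obtain $M\cong\fg$
before anything is known about the structure of~$\fg$.

\section{Root strings and root lengths} \label{sec1}

Let $\Phi$ be an irreducible reduced crystallographic root system spanning
a $\Q$-vector space $E$ with positive definite scalar product $(\;,\;)$. We
write $|x|^2=(x,x)$ and $\alpha^\vee=2\alpha/|\alpha|^2$. Fix simple roots
$\{\alpha_i\mid i\in I\}$ and let $Q$ be their $\Z$-span. For $i\neq j$ we
have $\alpha_i-\alpha_j\notin\Phi\cup\{0\}$ and $(\alpha_i,\alpha_j)\leq 0$.

\begin{rema} {\bf Standard facts.} \label{facts} The following can be found
in \cite[VI, \S 1, \S 4]{B} or \cite[\S\S 9.4, 10.4, 11.4]{H}.
\begin{itemize}
\item[(R1)] If $\alpha,\beta\in\Phi$ and $(\alpha,\beta)>0$, then
$\alpha-\beta\in\Phi\cup\{0\}$.
\item[(R2)] For roots $\beta\neq\pm\alpha$, the integers $k$ with
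$\beta+k\alpha\in\Phi$ form an interval $-q\leq k\leq p$, and
$(\beta,\alpha^\vee)=q-p$. Unless $\Phi$ has type $G_2$, we have
$p+q\leq 2$.
\item[(R3)] There are at most two root lengths. In type $G_2$, after
scaling, their squares are $1$ and $3$, and $2(\alpha_i,\alpha_j)=-3$ for
$i\neq j$.
\item[(R4)] The Dynkin diagram is connected and has no cycles.
\end{itemize}
With $p,q$ as in (R2), put $m_\alpha^-(\beta):=q+1$ and
$m_\alpha^+(\beta):=p+1=m_{-\alpha}^-(\beta)$. As in \cite{G1}, we
abbreviate $m_{\alpha_i}^\pm$ to $m_i^\pm$.
\end{rema}

\begin{lem} \label{step} Suppose that $\Phi$ is not of type $G_2$ and that
$\alpha,\beta,\beta+\alpha\in\Phi$. Then $m_\alpha^-(\beta)=2$ if
$|\beta+\alpha|>|\beta|$, and $m_\alpha^-(\beta)=1$ otherwise.
\end{lem}

\begin{proof} By (R2), we have $|\beta+\alpha|^2-|\beta|^2=
(q-p+1)|\alpha|^2$. Here $p\geq 1$ and $p+q\leq 2$. So either $q=0$ and the
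difference is $\leq 0$, or $q=p=1$ and it is $>0$.
\end{proof}

\begin{lem} \label{para} Let $i\neq j$. Suppose that $\alpha$ and
$\gamma:=\alpha+\alpha_i-\alpha_j$ are roots and that
\[\mu:=\alpha+\alpha_i=\gamma+\alpha_j,\qquad
\nu:=\alpha-\alpha_j=\gamma-\alpha_i\]
are non-zero. Then $\mu,\nu\in\Phi$ and
$m_i^-(\alpha)\,m_j^+(\mu)=m_j^+(\alpha)\,m_i^-(\nu)$.
\end{lem}

\begin{proof} As $\gamma-\alpha\notin\Phi\cup\{0\}$, (R1) gives
$(\alpha,\gamma)\leq 0$. Since also $(\alpha_i,\alpha_j)\leq 0$, we have
\begin{align*}
0<|\mu|^2&=(\alpha+\alpha_i,\gamma+\alpha_j)\leq
(\alpha,\alpha_j)+(\gamma,\alpha_i),\\
0<|\nu|^2&=(\alpha-\alpha_j,\gamma-\alpha_i)\leq
(\alpha,-\alpha_i)+(\gamma,-\alpha_j).
\end{align*}
In each line, one of the two terms on the right is positive. By (R1), the
first line yields $\nu\in\Phi$ and the second yields $\mu\in\Phi$.

We have $\mu+\nu=\gamma+\alpha$, $\mu-\nu=\alpha_i+\alpha_j$ and
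$\gamma-\alpha=\alpha_i-\alpha_j$. So the parallelogram law gives
\begin{equation} \label{law}
|\mu|^2+|\nu|^2-|\alpha|^2-|\gamma|^2=2(\alpha_i,\alpha_j)\leq 0.
\end{equation}
In type $G_2$, scaled as in (R3), the left side of this equation would be
even and the right side odd. Hence Lemma~\ref{step} applies, and it remains
to show that the two paths
\[\alpha\to\mu\to\gamma\qquad\mbox{and}\qquad\alpha\to\nu\to\gamma\]
have the same number of steps which increase the length.

There are at most two lengths. So this number is $1$ for both paths if
$|\alpha|<|\gamma|$, and $0$ for both if $|\alpha|>|\gamma|$. If
$|\alpha|=|\gamma|$, it suffices to show that $|\mu|=|\nu|$. Otherwise one
of $\mu,\nu$ is long and the other is short, so $\alpha,\gamma$ are long by
\eqref{law}. But then
\[|\mu|^2-|\nu|^2=|\alpha+\alpha_i|^2-|\gamma-\alpha_i|^2=
|\alpha|^2\bigl((\alpha_i,\alpha^\vee)+(\alpha_i,\gamma^\vee)\bigr)\]
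is a non-zero integer multiple of $|\alpha|^2$. This is impossible because
$|\mu|^2$ and $|\nu|^2$ both lie in the interval $(0,|\alpha|^2]$.
\end{proof}

\section{Lusztig's operators} \label{sec2}

Let $M$ be the complex vector space with basis $u_j$ ($j\in I$), $v_\alpha$
($\alpha\in\Phi$), and put $c_{ij}:=|(\alpha_i,\alpha_j^\vee)|$. The
operators of \cite[\S 3]{G1} are given by
\[e_iu_j=c_{ij}v_{\alpha_i},\qquad f_iu_j=c_{ij}v_{-\alpha_i},\qquad
h_iu_j=0,\qquad h_iv_\alpha=(\alpha,\alpha_i^\vee)v_\alpha,\]
\[e_iv_\alpha=\begin{cases} m_i^-(\alpha)v_{\alpha+\alpha_i}&\mbox{if }
\alpha+\alpha_i\in\Phi,\\ u_i&\mbox{if }\alpha=-\alpha_i,\\
0&\mbox{otherwise},\end{cases}\quad
f_iv_\alpha=\begin{cases} m_i^+(\alpha)v_{\alpha-\alpha_i}&\mbox{if }
\alpha-\alpha_i\in\Phi,\\ u_i&\mbox{if }\alpha=\alpha_i,\\
0&\mbox{otherwise}.\end{cases}\]
The $h_i$ are linearly independent, since the Cartan matrix is invertible.
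Let $\omega$ be the linear involution of $M$ with $\omega u_j=u_j$ and
$\omega v_\alpha=v_{-\alpha}$. Then $\omega h_i\omega=-h_i$, and
$\omega e_i\omega=f_i$ because $m_i^-(-\alpha)=m_i^+(\alpha)$.

\begin{prop} \label{rel} For all $i,j\in I$ we have $[h_i,h_j]=0$ and
\[[h_j,e_i]=(\alpha_i,\alpha_j^\vee)e_i,\qquad
[h_j,f_i]=-(\alpha_i,\alpha_j^\vee)f_i,\qquad [e_i,f_j]=\delta_{ij}h_i.\]
\end{prop}

\begin{proof} Grade $M$ by $Q$, giving $u_j$ degree $0$ and $v_\alpha$
degree $\alpha$. Then $e_i$ and $f_i$ have degrees $\alpha_i$ and
$-\alpha_i$, and $h_j$ acts in degree $\lambda$ as the scalar
$(\lambda,\alpha_j^\vee)$. This proves all relations except the last.

The operator $[e_i,f_i]$ kills each $u_j$ and multiplies $v_{\pm\alpha_i}$
by $\pm 2$. For $\alpha\neq\pm\alpha_i$, put $p=m_i^+(\alpha)-1$ and
$q=m_i^-(\alpha)-1$. Then $e_if_iv_\alpha=q(p+1)v_\alpha$ and
$f_ie_iv_\alpha=p(q+1)v_\alpha$, also when $p$ or $q$ is $0$. Since
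$q-p=(\alpha,\alpha_i^\vee)$, we get $[e_i,f_i]=h_i$.

Now let $i\neq j$. Then $[e_i,f_j]$ has degree $\alpha_i-\alpha_j\notin
\Phi\cup\{0\}$. So it kills all basis vectors, except possibly those
$v_\alpha$ with $\alpha+\alpha_i-\alpha_j\in\Phi$. Lemma~\ref{para} shows
that it kills these too, provided that $\alpha\notin\{\alpha_j,-\alpha_i\}$.

For $\alpha=\alpha_j$ we have $e_if_jv_{\alpha_j}=c_{ij}v_{\alpha_i}$. The
$\alpha_j$-string through $\alpha_i$ is $\alpha_i,\ldots,\alpha_i+
c_{ij}\alpha_j$. Thus $e_iv_{\alpha_j}=0$ if $c_{ij}=0$, and otherwise
$f_je_iv_{\alpha_j}=f_jv_{\alpha_i+\alpha_j}=c_{ij}v_{\alpha_i}$. In both
cases $[e_i,f_j]v_{\alpha_j}=0$. Exchanging $i$ and $j$, we also obtain
$[e_i,f_j]v_{-\alpha_i}=-\omega[e_j,f_i]v_{\alpha_i}=0$.
\end{proof}

\section{The Lie algebra and its adjoint representation} \label{sec3}

Let $\fg\subseteq\gl(M)$ be the Lie algebra generated by all $e_i,f_i$. It
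is finite-dimensional and contains the span $\fh$ of the $h_i$. For a
$\fg$-module $V$ and $\lambda\in Q$, put
\[V_\lambda:=\{v\in V\mid h_iv=(\lambda,\alpha_i^\vee)v\mbox{ for all }
i\in I\}.\]
By Proposition~\ref{rel}, $e_iV_\lambda\subseteq V_{\lambda+\alpha_i}$ and
$f_iV_\lambda\subseteq V_{\lambda-\alpha_i}$. We call $V$ \emph{graded} if
$\dim V<\infty$ and $V=\bigoplus_{\lambda\in Q}V_\lambda$. The module $M$ is
graded. So is the adjoint module $\fg$, being spanned by iterated brackets
of the $e_i,f_i$. If $U$ is a submodule of a graded module $V$, then $U$ and
$V/U$ are graded and $(V/U)_0=V_0/U_0$, since the $h_i$ are simultaneously
diagonalisable.

\begin{lem} \label{zero} If $V$ is graded and $V_0=0$, then $V=0$.
\end{lem}

\begin{proof} Otherwise choose $0\neq v\in V_\lambda$, where
$\lambda=\sum_in_i\alpha_i$ has $\sum_i|n_i|$ as small as possible. Since
$0<(\lambda,\lambda)=\sum_in_i(\lambda,\alpha_i)$, there is an $i$ such that
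$n_i$ and $m:=(\lambda,\alpha_i^\vee)$ are both positive or both negative.
In the first case $f_iv=0$ by minimality, and induction on $k$ gives
\[f_ie_i^kv=-k(m+k-1)e_i^{k-1}v\qquad(k\geq 1).\]
Hence $0\neq e_i^kv\in V_{\lambda+k\alpha_i}$ for all $k$, contradicting
$\dim V<\infty$. In the second case, argue with $f_i,e_i,-h_i$ in place of
$e_i,f_i,h_i$.
\end{proof}

By (R4), we can fix signs $\epsilon(i)=\pm 1$ ($i\in I$) which are opposite
at adjacent vertices of the Dynkin diagram. Then
\begin{equation} \label{signs}
\epsilon(j)(\alpha_i,\alpha_j^\vee)=\epsilon(i)c_{ij}\qquad
\mbox{for all }i,j\in I.
\end{equation}

\begin{prop} \label{adj} There is an isomorphism of $\fg$-modules
$\varphi\colon M\to\fg$ with
\[\varphi(u_i)=-\epsilon(i)h_i,\qquad\varphi(v_{\alpha_i})=\epsilon(i)e_i,
\qquad\varphi(v_{-\alpha_i})=-\epsilon(i)f_i\qquad(i\in I).\]
\end{prop}

\begin{proof} We construct the graph of $\varphi$. In the graded module
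$M\oplus\fg$, put
\[z_i:=(u_i,-\epsilon(i)h_i),\qquad x_i:=(v_{\alpha_i},\epsilon(i)e_i),
\qquad y_i:=(v_{-\alpha_i},-\epsilon(i)f_i).\]
The definitions, Proposition~\ref{rel} and \eqref{signs} give
\begin{equation} \label{local}
e_iz_j=c_{ij}x_i,\qquad f_iz_j=c_{ij}y_i,\qquad
f_kx_i=e_ky_i=\delta_{ik}z_i.
\end{equation}
Let $Z^0$ be the span of the $z_j$. For $n\geq 1$ define
$Z^n:=\sum_ie_iZ^{n-1}$ and $Z^{-n}:=\sum_if_iZ^{1-n}$, and let
$N:=\sum_{n\in\Z}Z^n$. Each $Z^n$ is spanned by weight vectors whose weights
have height $n$; in particular, it is stable under $\fh$.

We have $f_kZ^n\subseteq Z^{n-1}$ for all $n\geq 1$. Indeed, for $n=1$ this
follows from \eqref{local}. For $n\geq 2$ and $z\in Z^{n-1}$, induction
gives
\[f_ke_iz=e_if_kz-\delta_{ik}h_iz\in e_iZ^{n-2}+Z^{n-1}=Z^{n-1}.\]
In the same way, $e_kZ^{-n}\subseteq Z^{1-n}$ for $n\geq 1$. Hence $N$ is a
submodule, and $N_0=Z^0$.

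Consider the projections $N\to M$ and $N\to\fg$. Both are injective on
$N_0$, because the $u_j$ are linearly independent and so are the $h_j$. By
Lemma~\ref{zero}, their kernels vanish. The image of the first contains
$M_0$, so its cokernel vanishes by the same lemma. Finally, $N$ contains
$x_i$ and $y_i$, since $c_{ii}=2$. So the image of the second is an ideal
containing all $e_i,f_i$, and thus equals $\fg$. Both projections are
therefore isomorphisms, and $N$ is the graph of the required map.
\end{proof}

For $\lambda\in E$ define $\dot\lambda\in\fh^*$ by
$\dot\lambda(h_i):=(\lambda,\alpha_i^\vee)$. As the Cartan matrix is
invertible, $\lambda\mapsto\dot\lambda$ extends to an isomorphism
$\C\otimes_\Q E\to\fh^*$. It identifies $\Phi$ with its image $\dot\Phi$.

\begin{thm}[Geck {\cite[Theorem~4.6]{G1}}] \label{main} The Lie algebra
$\fg$ is simple, with Cartan subalgebra $\fh$ and corresponding root system
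$\dot\Phi\cong\Phi$. We have
\[\fg=\fh\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha\qquad\mbox{and}\qquad
\dim\fg_\alpha=1\quad(\alpha\in\Phi).\]
\end{thm}

\begin{proof} By Proposition~\ref{adj}, $\fg_\lambda=\varphi(M_\lambda)$ for
all $\lambda\in Q$. This gives $\fg_0=\fh$ and the displayed decomposition.
The abelian subalgebra $\fh$ acts on $\fg_\alpha$ through $\dot\alpha\neq
0$. So $\fh$ is its own normaliser, hence a Cartan subalgebra, and the set
of roots is $\dot\Phi$.

Let $\fa\neq 0$ be an ideal of $\fg$. By Lemma~\ref{zero}, it contains some
$0\neq h\in\fh$. Choose $i$ with $\dot\alpha_i(h)\neq 0$. Bracketing $h$
with $e_i$ and $f_i$ shows that $e_i,f_i\in\fa$, and so $h_i\in\fa$. The same
argument with $h_i$ in place of $h$ gives $e_j,f_j,h_j\in\fa$ for each
neighbour $j$ of $i$. The Dynkin diagram is connected, so $\fa=\fg$. Since
$\fg$ is not abelian, it is simple.
\end{proof}

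\section{Chevalley bases} \label{sec4}

For completeness, we deduce the other theorem of \cite{G1}. The proof of
(b) and (c) below is essentially Geck's. Put
$\be_\alpha:=\varphi(v_\alpha)$, and let $h_\alpha\in\fh$ be the operator
which acts on each $M_\lambda$ as $(\lambda,\alpha^\vee)$.

\begin{thm}[Geck {\cite[Theorem~5.7]{G1}}] Let $\alpha,\beta\in\Phi$.

{\rm (a)} $\omega\be_\alpha\omega=-\be_{-\alpha}$.

{\rm (b)} $[\be_\alpha,\be_{-\alpha}]=(-1)^{\hgt(\alpha)}h_\alpha$, where
$\hgt$ denotes the height.

{\rm (c)} $[\be_\alpha,\be_\beta]=\pm m_\alpha^-(\beta)\be_{\alpha+\beta}$
if $\alpha+\beta\in\Phi$.
\end{thm}

\begin{proof} The map $v\mapsto\varphi(v)+\omega\varphi(\omega v)\omega$ is
a homomorphism of $\fg$-modules $M\to\fg$ which kills $M_0$. Its image is
zero by Lemma~\ref{zero}, and (a) follows.

For simple $\alpha$, both (b) and (c) are immediate from
Proposition~\ref{adj}. Every root is obtained from a simple root by simple
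reflections $s_i$ (see \cite[\S 10.3]{H}), so it suffices to show that each
$s_i$ preserves the two assertions. Put
$n_i:=\exp(e_i)\exp(-f_i)\exp(e_i)$. Then
$\varphi(n_iv)=n_i\varphi(v)n_i^{-1}$ for $v\in M$, since
$\exp(\operatorname{ad}x)$ is conjugation by $\exp(x)$ for nilpotent
$x\in\fg$.

Let $w_0,\ldots,w_r$ be the basis vectors along an $\alpha_i$-string, in
increasing order, or the three vectors $v_{-\alpha_i},u_i,v_{\alpha_i}$. If
we identify $w_k$ with the monomial $X^kY^{r-k}/(k!\,(r-k)!)$, then $e_i$
and $f_i$ become $X\partial_Y$ and $Y\partial_X$. So $n_i$ becomes the
substitution $X\mapsto-Y$, $Y\mapsto X$, and $n_iw_k=(-1)^kw_{r-k}$.
Moreover, $n_i$ fixes each $2u_j-c_{ij}u_i$, as this vector is killed by
$e_i$ and $f_i$. Hence $n_iM_\lambda=M_{s_i\lambda}$ for all $\lambda$, and
so $n_ih_\alpha n_i^{-1}=h_{s_i\alpha}$. Writing $v_\alpha=w_k$, we also get
\[n_i\be_\alpha n_i^{-1}=(-1)^k\be_{s_i\alpha},\qquad
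n_i\be_{-\alpha}n_i^{-1}=(-1)^{r-k}\be_{-s_i\alpha}.\]
Now $\hgt(\alpha)-\hgt(s_i\alpha)=2k-r\equiv r\pmod 2$ and
$m_{s_i\alpha}^-(s_i\beta)=m_\alpha^-(\beta)$. So conjugation by $n_i$
carries (b) and (c) for $\alpha,\beta$ to the same assertions for
$s_i\alpha,s_i\beta$.
\end{proof}

\end{document}
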